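# The Capacity of Binary Physical-Layer Network Coding at High SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two senders use binary antipodal signaling over a Gaussian multiple-access channel. The receiver must recover a function of their messages from which either message determines the other. Linear codes achieve the rate $I(X_1X_2;Y)$, the mutual information between the output and the product (equivalently, the XOR) of the inputs. This rate lies strictly below the cut-set bound. We prove that it is the capacity at every sufficiently large signal-to-noise ratio. The converse holds for arbitrary codes and arbitrary such functions, and it extends to a class of noisy binary adder channels that includes hard decisions and Laplace noise. We also show that the corresponding statement is false for pulse-amplitude modulation with four or more levels.

**Index Terms.** Compute–forward, physical-layer network coding, linear codes, converse, auxiliary receiver.

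## I. Introduction

Physical-layer network coding was introduced for the channel
$$Y=\sqrt P\,(X_1+X_2)+Z,\qquad X_1,X_2\in\{\pm1\},\quad Z\sim\mathcal N(0,1),\tag{1}$$
over which a relay recovers the XOR of two messages without recovering either one [2]. If both senders use cosets of one linear code, in the manner of Körner and Marton [3] and Nazer and Gastpar [4], each can send at the rate $I(V;Y)$, where $V=X_1X_2$ and the inputs are uniform. The cut-set bound is
$$I(X_1;Y|X_2)=I(V;Y)+I(V;X_2|Y),$$
which is strictly larger at every $P>0$.

Much work has gone into the achievability side of such problems. Compute–forward [5] uses lattices for Gaussian inputs. Padakandla and Pradhan [6] combined nested linear codes with shaping on general channels. Lim, Feng, Pastore, Nazer, and Gastpar [1] built a joint typicality framework that achieves the rates $H(U_k)-H(U_1+U_2|Y)$ with arbitrary auxiliary variables over a finite field or the integers, and later extended it to simultaneous decoding of many combinations [7]. Applied to blocks of channel uses, this framework gives infinitely many schemes that might improve on $I(V;Y)$.

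Less is known about converses. Sen, Lim, and Kim [8] found the optimal rates of the random code ensembles of [1] for combinations matched to the channel, and left open the optimization over all codes. Khisti, Hern, and Narayanan [9] improved on the cut-set bound for an erasure multiple-access channel, but their bounds do not meet in general. For the related source coding problem, Nair and Wang [10] obtained lower bounds that are tight for some asymmetric sources. We know of no earlier determination of the computation capacity of (1) at any $P>0$.

In this paper, we show that $I(V;Y)$ is the capacity of (1) for all sufficiently large $P$ (Theorem 1 and Corollary 1). Thus no choice of field, auxiliary alphabet, block mapping, or nonlinear code improves on the simplest scheme in [1]. Low noise alone does not explain this. For $N$-level signaling with $N\ge4$, the modulo-$N$ rate can be strictly improved at every large SNR by adding one rarely used auxiliary symbol (Theorem 2). The converse has to exclude all exponentially small gains of this kind.

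The proof introduces auxiliary receivers, an approach developed for other networks by Gohari and Nair [11]. It compares channels one coordinate at a time, as in the theory of less noisy channels [12], and uses erasure channels as benchmarks, as in [13]. It also uses the concavity of Gaussian mutual information in a vector of SNRs, due to Payaró and Palomar [14]. This last property can fail for other channels [15], but we apply it only to auxiliary observations of our own design.

Logarithms are natural, and $h$ is the binary entropy function. We write
$$\mathbf X=(X_1,X_2),\qquad S=(X_1+X_2)/2,\qquad V=X_1X_2.$$
The two *fibers* are the sets $\{V=+1\}$ and $\{V=-1\}$. The uniform pmf on $\{\pm1\}^2$ is $Q$. For a pmf $\pi$ on $\{\pm1\}^2$, its conditional law given $V=v$ is $\pi_v$, and $I_\pi,H_\pi$ denote information measures under $\pi$.

One letter $A$ denotes both a channel with input $\mathbf X$ and its output. Its output law under $\pi$ is $\pi A$, and
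$$D_A(\pi)=D(\pi A\,\|\,QA).$$
This includes the deterministic channels $S$, $X_1$, and $\mathbf X$. A channel is *symmetric* if an involution of its output alphabet exchanges the output laws under $\mathbf x$ and $-\mathbf x$ for every $\mathbf x$.

## II. Problem Statement

A *computation code* of length $n$ for a memoryless two-user channel consists of

- independent uniform messages $M_1,M_2$ with $H(M_k)=nR_k$,
- encoders $X_k^n=x_k^n(M_k)$, $k=1,2$,
- a function $W=f(M_1,M_2)$ that is injective in each argument when the other is fixed, and
- a decoder that estimates $W$ from $Y^n$.

A rate pair is achievable if it is a limit of rate pairs of codes with $n\to\infty$ and vanishing average error probability. The *sum capacity* $C_\Sigma$ is the supremum of $R_1+R_2$ over achievable pairs.

**Remark 1.** The code designer may choose $f$. Every combination $a_1u_1^n(M_1)+a_2u_2^n(M_2)$ in [1] with $a_1,a_2\ne0$ is allowed, over any field. So are sums in any group, Latin squares, and the pair $(M_1,M_2)$ itself.

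A *noisy adder channel* is a symmetric channel with finite or real output whose output density depends on the inputs only through $S$. We denote the three densities by $p_{-1},p_0,p_1$. Throughout, $I(V;Y)$ is evaluated under $Q$.

## III. Main Results

**Theorem 1 (Noisy adder channels).** *There are absolute constants $\epsilon>0$ and $L_0$ with the following property. Suppose a noisy adder channel satisfies, for some $L\ge L_0$,*
$$\int p_1^{\lambda}p_0^{1-\lambda}\le e^{\epsilon L-\lambda(1-\lambda)L}\quad\text{for all }\lambda\in(0,1),\tag{2}$$
$$e^{-(1+\epsilon)L}\le\omega:=\int\min\{p_1,p_{-1}\}\le\epsilon.\tag{3}$$
*Then $C_\Sigma=2I(V;Y)$. It is attained at $R_1=R_2=I(V;Y)$ by linear codes, with $W$ the XOR of the messages.*

**Corollary 1 (BPSK).** *There is a $P_0$ such that, for every $P\ge P_0$, the channel (1) has sum capacity $2I(V;Y)$ and symmetric capacity $I(V;Y)$.*

*Proof.* Take $L=2P$. The integral in (2) equals $e^{-\lambda(1-\lambda)L}$, and $\omega=2\Pr\{Z>2\sqrt P\}=e^{-L-O(\log L)}$. ∎

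Phase-aligned QPSK consists of two uses of (1), so its capacity follows as well.

**Example 1 (Hard decisions).** Quantize the output of (1) with thresholds $\pm\sqrt P$, and put $e^{-L}=\Pr\{Z>\sqrt P\}$. The integral in (2) is at most $3e^{-\lambda(1-\lambda)L}$, and $e^{-L}/2\le\omega\le2e^{-L}$ for large $P$. Theorem 1 therefore applies to this discrete memoryless channel for large $P$.

**Example 2 (Laplace noise).** Let $Y=LS+Z$, where $Z$ has density $e^{-|z|}/2$. The integral in (2) is at most $(1+L/2)e^{-\lambda(1-\lambda)L}$, and $\omega=e^{-L}$. Theorem 1 applies for large $L$.

**Remark 2.** We have not optimized the constants. The value of $P_0$ that the proof provides is far above practical SNRs.

The next theorem shows that Corollary 1 does not extend to large constellations.

**Theorem 2 (PAM).** *Fix $N\ge4$, and let $Y=\mu(X_1+X_2)+Z$ with $X_k\in\{0,\dots,N-1\}$ and $Z\sim\mathcal N(0,1)$. For all sufficiently large $\mu$,*
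$$C_\Sigma>\max_{p(x_1)p(x_2)}\big\{H(X_1)+H(X_2)-2H\big((X_1+X_2)\bmod N\,\big|\,Y\big)\big\}.$$

We prove Theorem 1 in Sections IV and V, with the single-letter estimates in the appendices. We prove Theorem 2 in Section VI.

## IV. An Outer Bound with an Auxiliary Receiver

Fix a sequence of codes with vanishing error probability. For any channel $A$, let $A^n$ be the output of $n$ independent uses of $A$ on $\mathbf X^n$.

### A. Two Functionals of a Code

Define $J_A(v)=I_{Q_v}(\mathbf X;A)$ and
$$\mathcal D(A)=D\big(P_{A^n}\,\|\,(QA)^{\otimes n}\big),\qquad \Gamma(A)=\sum_{i=1}^n\mathsf E\,J_A(V_i)-I(\mathbf X^n;A^n|W).$$
The single-letter counterpart of $\mathcal D(A)$ is $D_A(\pi)$. That of $\Gamma(A)$ is
$$\Psi_A(\pi)=\sum_v\pi(v)J_A(v)-I_\pi(\mathbf X;A).$$
If $A$ is symmetric, both inputs in the fiber $v$ give output laws at divergence $J_A(v)$ from $Q_vA$. Hence
$$\Psi_A(\pi)=\sum_v\pi(v)\,D(\pi_vA\,\|\,Q_vA)-I_\pi(V;A).\tag{4}$$

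**Lemma 1 (Comparison).** *For channels $A$ and $B$, let $\pi_i$ be the law of $\mathbf X_i$ given $(W,A^{i-1},B_{i+1}^n)$. Let $\bar\pi_i$ be its law given $(A^{i-1},B_{i+1}^n)$. Then*
$$\Gamma(A)-\Gamma(B)=\sum_i\mathsf E\big[\Psi_A(\pi_i)-\Psi_B(\pi_i)\big],$$
$$\mathcal D(A)-\mathcal D(B)=\sum_i\mathsf E\big[D_A(\bar\pi_i)-D_B(\bar\pi_i)\big].$$

*Proof.* Replace $B_i$ by $A_i$ for $i=1,\dots,n$ in turn. At step $i$, apply the chain rule with coordinate $i$ last. The terms for the other coordinates cancel. For the linear term in $\Gamma$, use $\mathsf E\pi_i(v)=\Pr\{V_i=v\}$. ∎

The same proof allows the channels to vary with $i$.

### B. The Outer Bound

Call a finite-output symmetric channel $O$ *$k$-separable* if its transition probability has the form $a(o,v)\,b(o,x_k)$. Let $Q(o|x_k)$ be its output pmf under $Q$ given $X_k=x_k$, and set
$$\mathcal D(O|X_k)=\mathsf E\log\frac{P(O^n|X_k^n)}{\prod_iQ(O_i|X_{ki})}\ \ge0.$$

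**Lemma 2 (Outer bound).** *If $Y$ is symmetric and $O$ is $1$-separable, then*
$$nR_2\le\sum_i\mathsf E\,D_Y(Q_{V_i})+\Gamma(Y)-\Gamma(O)+\mathcal D(O)-\mathcal D(Y)-\mathcal D(O|X_1)+o(n).\tag{5}$$
*The same holds with the users exchanged.*

*Proof.* Injectivity gives $nR_2=H(W|M_1)$. Fano's inequality gives $H(W|Y^n)=o(n)$, since $W$ takes at most $e^{n(R_1+R_2)}$ values. Therefore
$$\begin{aligned}nR_2&\le I(X_2^n;O^n|X_1^n)+H(W|O^n)\\&=I(X_2^n;O^n|X_1^n)+I(W;Y^n)-I(W;O^n)+o(n).\end{aligned}\tag{6}$$

For a symmetric channel $A$, the output law under an input in the fiber $v$ has divergence $J_A(v)+D_A(Q_v)$ from $QA$. Since $I(W;A^n)=I(\mathbf X^n;A^n)-I(\mathbf X^n;A^n|W)$, this gives
$$I(W;A^n)=\Gamma(A)+\sum_i\mathsf E\,D_A(Q_{V_i})-\mathcal D(A).$$

Under $Q$, the variables $V$ and $X_1$ are independent. Separability then gives $Q(o|\mathbf x)/Q(o|x_1)=Q(o|v)/Q(o)$. Using symmetry once more,
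$$I(X_2^n;O^n|X_1^n)=\sum_i\mathsf E\,D_O(Q_{V_i})-\mathcal D(O|X_1).$$
Substituting these identities into (6) proves (5). ∎

### C. High-Level Overview

The first term of (5) is essentially $nI(V;Y)$. The rest of the proof shows that the other terms cannot help, once they are summed over the two users.

We first construct separable channels $B_1,B_2$ with $\Gamma(B_1)+\Gamma(B_2)\ge2\Gamma(Y)$. We do not compare either one with $Y$ directly. Instead, we pass from $Y$ to a channel that observes both inputs in Gaussian noise, and then use concavity to give all of that SNR to one user or the other.

We then apply Lemma 2 twice for each user, once to a degraded version of $B_k$ and once to an enhanced version. The resulting inequalities contain two nonnegative error terms, with opposite signs in the two inequalities. A suitable positive combination eliminates both.

## V. Proof of Theorem 1

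Achievability follows from [1, Theorem 1] over $\mathbb F_2$, with uniform $U_k$ and $x_k(u)=(-1)^u$. No shaping is needed, so the two encoders can use cosets of one linear code and compute the XOR of the messages. We turn to the converse.

### A. Constants and Auxiliary Channels

The following lemma is proved in Appendix A.

**Lemma 3.** *Let $\rho$ be a strictly positive pmf on a finite set, and let $\delta>0$. There is a $\delta'>0$ such that every channel $K$ from this set to itself with $\min_sK(s|s)\ge1-\delta'$ satisfies $D(\pi K\|\rho K)\ge(1-\delta)D(\pi\|\rho)$ for all $\pi$.*

Put $t=0.995$. Choose absolute constants in the following order.

1. Choose $0<\gamma\le10^{-3}$ so that Lemma 3 holds for a uniform bit with $(\delta,\delta')=(1-t,\,2\gamma)$.
2. Choose $0<\beta\le\gamma/2$ so that it holds for the law of $S$ under $Q$ with $(\delta,\delta')=(\gamma/16,\,2\beta)$.
3. Choose $0<\epsilon\le(\beta/100)^2$ so that it holds for that law with $(\delta,\delta')=(\beta/5,\,2\epsilon)$.

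We then take $L$ sufficiently large. The notation $o(1)$ refers to $L\to\infty$ and is uniform in $\pi$ and in the channel. Set
$$\tau=e^{-(1+2\epsilon)L},\qquad\theta=e^{-(1+3\epsilon)L},\qquad g=0.6L.$$

We use three kinds of observations, which are conditionally independent given $\mathbf X$.

- A flag $F\in\{\circ,0,1\}$ equals $\circ$ with probability $\tau$, regardless of the input. Given $F\ne\circ$, it equals $1$ with probability $1-\theta$ if $V=+1$, and with probability $\beta$ if $V=-1$.
- A sign $T$ equals the common value $X_1=X_2$ if $V=+1$. It is uniform if $V=-1$.
- $G_k(s)=\sqrt s\,X_k+Z_k$, where $Z_1,Z_2$ are independent standard Gaussians.

Each of the following symmetric channels outputs $F$ together with the corresponding table entry.

| Channel | $F=\circ$ | $F=0$ | $F=1$ |
|---|---|---|---|
| $C$ | nothing | nothing | $T,\ G_1(g/2),\ G_2(g/2)$ |
| $A_k$ | nothing | nothing | $T,\ G_k(g)$ |
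| $B_k$ | $X_k$ | $X_k$ with probability $\gamma$, otherwise nothing | $X_k$ |

### B. Comparing the Auxiliary Channels with $Y$

**Lemma 4.** *For every $\pi$, $\Psi_C(\pi)\ge\Psi_Y(\pi)$.*

**Lemma 5.** *For every $\pi$ and $k=1,2$, $\Psi_{B_k}(\pi)\ge\Psi_{A_k}(\pi)$.*

The proofs are in Appendices B and C.

To connect these lemmas, we use the following result of [14]. For any random vector $\mathbf U\in\mathbb R^d$ with finite second moments and an independent standard Gaussian vector $\mathbf Z$, the function
$$(s_1,\dots,s_d)\mapsto I\big(\mathbf U;\operatorname{diag}(\sqrt{s_j})\,\mathbf U+\mathbf Z\big)$$
is concave on $[0,\infty)^d$.

Condition on $W$, on the flags, and on the signs $T_i$ at the positions where $F_i=1$. At those positions, the channels $A_1$, $A_2$, and $C$ observe $(X_{1i},X_{2i})$ at SNRs $(g,0)$, $(0,g)$, and $(g/2,g/2)$. Concavity gives
$$I(\mathbf X^n;A_1^n|W)+I(\mathbf X^n;A_2^n|W)\le2I(\mathbf X^n;C^n|W).$$
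Within a fiber, $X_2=\pm X_1$, so two observations at SNR $g/2$ are equivalent to one at SNR $g$. Thus $J_{A_1}=J_{A_2}=J_C$. Together with Lemmas 1, 4, and 5, this yields
$$\Gamma(B_1)+\Gamma(B_2)\ge\Gamma(A_1)+\Gamma(A_2)\ge2\Gamma(C)\ge2\Gamma(Y).\tag{7}$$

### C. Bounding the Divergence Terms

We derive two $k$-separable channels from $B_k$.

- $O_k$ deletes the flag. Its output is $X_k$ if $B_k$ discloses $X_k$, and an erasure otherwise.
- $B_k^+$ consists of $B_k$ and an independent observation that discloses $X_k$ with probability $1/2$.

The probability that $B_k$ discloses $X_k$ is $1-\theta'$ on $V=+1$ and $b$ on $V=-1$, where
$$\theta'=(1-\tau)(1-\gamma)\theta,\qquad b=\tau+(1-\tau)\big(\beta+(1-\beta)\gamma\big)\in[\gamma,2\gamma].$$

We now define the two error terms. Let $E$ be the channel that outputs $\mathbf X$ with probability $t$ and an erasure otherwise, and put
$$\kappa=\mathcal D(E).$$
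For user 1, put
$$\sigma_\pm=\mathsf E_\pi\big[X_1\mathbf 1\{V=\pm1\}\big],\qquad e(\pi)=\big(\theta'\sigma_++(1-b)\sigma_-\big)^2.$$
The function $e$ is convex. Let $\rho_i$ be the law of $\mathbf X_i$ given the outputs of $B_1$ at all positions other than $i$, and set
$$\mathcal E_1=\sum_i\mathsf E\,e(\rho_i).$$
Define $\mathcal E_2$ by exchanging the users.

**Lemma 6.** *For $k=1,2$:*

(a) $\Gamma(O_k)\ge\Gamma(B_k)$ *and* $\Gamma(B_k^+)\ge\Gamma(B_k)+\mathcal E_k/4$.

(b) $\mathcal D(O_k)-\mathcal D(Y)\le28\gamma\,\mathcal E_k$.

(c) $\mathcal D(O_1|X_1)+\mathcal D(O_2|X_2)\ge\kappa$.

(d) $\mathcal D(B_k^+)-\mathcal D(B_k^+|X_k)\le\kappa$.

(e) $\sum_i\mathsf E\,D_Y(Q_{V_i})\le nI(V;Y)+\kappa/4$.

*Proof.* It suffices to treat $k=1$. We omit the argument $\pi$ from $D_A(\pi)$.

The divergence of a sign with mean $m$ from a uniform sign lies between $m^2/2$ and $m^2\log2$. Also, $\log\mathsf E_Qe^{\lambda S}\le\lambda^2/4$ and $\mathsf E_\pi S=\sigma_+$, so the variational formula for divergence gives $D_S\ge\sigma_+^2$. Hence
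$$D_{X_1}\le0.7(\sigma_++\sigma_-)^2\le\tfrac78D_S+\tfrac72\sigma_-^2.\tag{8}$$
Let $K_a$ be the channel that outputs $X_1$ with probability $a$ and $S$ otherwise, indicating which. By (8),
$$D_{K_a}\le(1-a/8)D_S+\tfrac72a\,\sigma_-^2.\tag{9}$$

*(a)* The channel $O_1$ is a function of $B_1$, and $J_{O_1}=J_{B_1}$. This gives the first claim.

Let $\mathcal N$ be the event that $B_1$ does not disclose $X_1$. By the chain rule,
$$\Psi_{B_1^+}(\pi)-\Psi_{B_1}(\pi)=\tfrac12\Pr\nolimits_\pi(\mathcal N)\big(\log2-H_\pi(X_1|\mathcal N)\big)\ge\tfrac14\big(\mathsf E_\pi[X_1\mathbf 1_{\mathcal N}]\big)^2=\tfrac14e(\pi).$$
Apply Lemma 1. The conditioning that defines $\pi_i$ includes the conditioning that defines $\rho_i$. Jensen's inequality gives the second claim.

*(b)* We construct a ternary channel $\hat Y$ from $B_1$.

- If $F=1$, put $\hat Y=X_1$.
- If $F=0$ and $X_1$ is disclosed, put $\hat Y=-X_1$ with probability $\beta/((1-\beta)\gamma)$.
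- In all other cases, put $\hat Y=0$.

For either input with $S=0$, each of $\pm1$ has probability $(1-\tau)\beta$. Thus the law of $\hat Y$ depends only on $S$. It differs from $S$ with probability at most $2\beta$, so
$$D_{\hat Y}\ge(1-\gamma/16)D_S.\tag{10}$$

To bound $D_{\hat Y}$ from above, we may assume $\sigma_-=0$, since $D_{\hat Y}$ and $D_S$ depend only on the law of $S$. Then $\pi\hat Y$ and $Q\hat Y$ arise from the same processing of $K_a$, with $a=2(1-\tau)\beta$. This processing passes on a disclosed $X_1$, maps $S=0$ to $0$, and randomizes $S=\pm1$ to supply the remaining probabilities. So (9) gives $D_{\hat Y}\le(1-\beta/5)D_S$.

By (2) with $\lambda=1/2$ and by (3), the maximum likelihood estimate of $S$ from $Y$ errs with probability at most $\epsilon+2e^{\epsilon L-L/4}\le2\epsilon$ for each value of $S$. Hence $D_Y\ge(1-\beta/5)D_S\ge D_{\hat Y}$. Lemma 1 now gives
$$\mathcal D(\hat Y)\le\mathcal D(Y).\tag{11}$$

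Next, $O_1$ is a degraded version of $K_b$. Moreover, $\sigma_-^2\le4e(\pi)+4\theta^2D_S$. Combining (9) and (10),
$$D_{O_1}-D_{\hat Y}\le\big(-\gamma/16+28\gamma\theta^2\big)D_S+28\gamma\,e(\pi)\le28\gamma\,e(\pi).$$
Both $O_1$ and $\hat Y$ are degraded versions of $B_1$. Each $\bar\pi_i$ in Lemma 1 is therefore a conditional expectation of $\rho_i$. Jensen's inequality gives $\mathcal D(O_1)-\mathcal D(\hat Y)\le28\gamma\mathcal E_1$, and (11) completes the proof of (b).

*(c)* Since $X_1^n$ and $X_2^n$ are independent, $\kappa=d_1+d_2$. Here $d_k$ is the divergence from the uniform law of $X_k^n$ restricted to a random set of positions of density $t$, averaged over that set.

Fix $X_1^n=x_1^n$. At each position, $O_1$ gives an estimate of $X_{2i}$ with error probability at most $2\gamma$: guess $x_{1i}$ after a disclosure, and $-x_{1i}$ after an erasure. By the choice of $\gamma$, this channel retains at least a fraction $t$ of the divergence of any input from the uniform bit. Lemma 1, applied to $X_2^n$, gives $\mathcal D(O_1|X_1)\ge d_2$. Likewise, $\mathcal D(O_2|X_2)\ge d_1$.

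*(d)* Let $B^-$ be obtained from $B_1^+$ by deleting the output of $B_1$ whenever the additional observation discloses $X_1$. For $A\in\{B_1^+,B^-\}$,
$$\mathcal D(A)-\mathcal D(A|X_1)=\log2\sum_i\Pr\{A_i\text{ discloses }X_{1i}\}-I(X_1^n;A^n).$$
The first term is the same for both channels. By data processing,
$$\mathcal D(B_1^+)-\mathcal D(B_1^+|X_1)\le\mathcal D(B^-)-\mathcal D(B^-|X_1)\le\mathcal D(B^-).$$

The chain rule and Pinsker's inequality give $D_{\mathbf X}-D_S\ge\sigma_-^2/2$. So (8) implies $D_{X_1}\le7D_{\mathbf X}-\frac{49}8D_S$. Combine this with $D_{X_1}\le D_{\mathbf X}$, using the weights $8/49$ and $41/49$, to get
$$D_S+D_{X_1}\le1.98\,D_{\mathbf X}.$$
The channel $B_1$ can be simulated from an observation that equals $\mathbf X$ with probability $b$ and $S$ otherwise. Therefore
$$D_{B^-}=\tfrac12(D_{X_1}+D_{B_1})\le\big(0.99(1-b)+b\big)D_{\mathbf X}\le tD_{\mathbf X}=D_E.$$
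Lemma 1 gives $\mathcal D(B^-)\le\kappa$.

*(e)* Write $D_Y(Q_v)=\log2-a_v$. Then $a_v\ge0$ and $(a_++a_-)/2=H_Q(V|Y)$. It follows that
$$\mathsf E\,D_Y(Q_{V_i})\le I(V;Y)+H_Q(V|Y)\,|\mathsf EV_i|.$$
By independence and Pinsker's inequality,
$$|\mathsf EV_i|\le\tfrac12\big((\mathsf EX_{1i})^2+(\mathsf EX_{2i})^2\big)\le D(P_{\mathbf X_i}\|Q).$$
Divergence from a product measure is superadditive, so $\sum_iD(P_{\mathbf X_i}\|Q)\le\kappa/t$. Finally, (2) gives $H_Q(V|Y)=o(1)$, so $H_Q(V|Y)\le t/4$. ∎

### D. Completing the Proof

Put $\Delta_n=n\big(R_1+R_2-2I(V;Y)\big)$ and $\mathcal E=\mathcal E_1+\mathcal E_2$.

Apply Lemma 2 to $O_1$ and $O_2$, and add the two inequalities. By (7) and Lemma 6(a), (b), (c), (e),
$$\Delta_n\le28\gamma\,\mathcal E-\tfrac12\kappa+o(n).$$
Now do the same with $B_1^+$ and $B_2^+$. By (7), Lemma 6(a), (d), (e), and $\mathcal D(Y)\ge0$,
$$\Delta_n\le-\tfrac14\mathcal E+\tfrac52\kappa+o(n).$$
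Adding five times the first inequality to the second gives
$$6\Delta_n\le\big(140\gamma-\tfrac14\big)\mathcal E+o(n)\le o(n).$$
Thus $R_1+R_2\le2I(V;Y)$, which proves Theorem 1. ∎

## VI. Proof of Theorem 2

Put $L=\mu^2/2$. Let $(p_1,p_2)$ attain the maximum in the theorem, and call its value $R^*$. Uniform inputs give $2\log N-o(1)$, so both $p_1$ and $p_2$ tend to the uniform pmf as $L\to\infty$.

Let $\Sigma=X_1+X_2$. Given $\Sigma\bmod N$, the variable $\Sigma$ takes at most two values, which differ by $N$. Since $h(a)\le2\sqrt{a(1-a)}$, the Bhattacharyya bound gives
$$H(\Sigma|Y)-H(\Sigma\bmod N\,|\,Y)\le e^{-N^2L/4}\le e^{-4L}.\tag{12}$$

Set $\eta=e^{-3.5L}$. Obtain $U_1$ from $X_1$ by moving probability $\eta$ from the symbol $0$ to a new symbol $-1$. Transmit $X_1=\max\{U_1,0\}$, so that the law of the channel input is unchanged. Let $U_2=X_2$ and $U=U_1+U_2$. By [1, Theorem 2], the rates $H(U_k)-H(U|Y)$, $k=1,2$, are achievable.

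The pmf of $U$ differs from that of $\Sigma$ by $O(\eta)$. It has one new atom, at $-1$, of mass $\eta p_2(0)$. Hence
$$H(U_1)=H(X_1)+\eta\log(1/\eta)+O(\eta),$$
$$H(U)=H(\Sigma)+\eta\,p_2(0)\log(1/\eta)+O(\eta).$$
Since $U\to\Sigma\to Y$ is a Markov chain,
$$H(U|Y)-H(\Sigma|Y)=H(U)-H(\Sigma)+I(\Sigma;Y|U).$$
Given $U=-1$, the variable $\Sigma$ is constant. Given $U=u\ge0$, it equals $u$ or $u+1$. Using $\mathcal N(\mu u,1)$ as the reference output law gives
$$I(\Sigma;Y|U)\le\eta\,(1-p_2(0))L.$$
Together with (12), these estimates yield
$$\begin{aligned}C_\Sigma-R^*&\ge\eta\Big[(1-2p_2(0))\log\tfrac1\eta-2(1-p_2(0))L-O(1)\Big]-2e^{-4L}\\&=\big(\tfrac32-\tfrac5N-o(1)\big)Le^{-3.5L}-2e^{-4L}.\end{aligned}$$
For $N\ge4$, this is positive when $L$ is large. ∎

## VII. Concluding Remarks

At high SNR, the simplest linear scheme is optimal for binary physical-layer network coding, and the gap to the cut-set bound cannot be closed by any code. With four or more levels, the auxiliary alphabets and symbol mappings of [1] give a strict improvement over modulo arithmetic on the constellation.

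Several questions remain open. These include the smallest valid $P_0$, the capacity below that threshold, the rest of the capacity region, and the case $N=3$.

## Appendix A: Proof of Lemma 3

Put $r=\pi/\rho-1$ and $r'=\pi K/(\rho K)-1$. Then $r'(y)=\sum_s\rho(s|y)r(s)$, where $\rho(s|y)$ is the posterior under $\rho$. As $\delta'\to0$, this posterior tends uniformly to the identity kernel, and $\rho K\to\rho$. Hence $\|r'-r\|_\infty/\|r\|_\infty\to0$ uniformly over $\pi\ne\rho$.

We have $D(\pi\|\rho)=\sum_s\rho(s)r(s)^2\psi(r(s))$, where
$$\psi(x)=\frac{(1+x)\log(1+x)-x}{x^2}$$
extends to a positive continuous function on $[-1,1/\min\rho]$. The same formula holds for $D(\pi K\|\rho K)$, with $r'$ and $\rho K$. By uniform continuity, the two divergences differ by an arbitrarily small multiple of $\|r\|_\infty^2$ when $\delta'$ is small. Since $D(\pi\|\rho)\ge c\|r\|_\infty^2$ for some $c=c(\rho)>0$, the lemma follows. ∎

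## Appendix B: Proof of Lemma 4

Put $p=\pi(V=+1)$ and $q=1-p$. Call the fiber $v$ *balanced* if both masses of $\pi_v$ are at least $1/4$.

**Step 1: The two fibers.** On $V=-1$, the output law of $Y$ does not depend on the input. On $V=+1$, the channel $Y$ is a degraded version of an erasure channel with erasure probability $\omega$. On that fiber, $C$ is equivalent to an erasure channel with erasure probability at most $2\tau\le\omega/2$. By (4), it suffices to prove
$$H_\pi(V|Y)\le H_\pi(V|C)+\tfrac12\omega\,p\,D(\pi_+\|Q_+).\tag{13}$$
This is trivial if $pq=0$. Otherwise, put $m=\min\{p,q\}$ and $\ell=\log((1-m)/m)$.

**Step 2: A formula for the conditional entropy.** For a channel $A$, let $f$ and $\bar f$ be its output densities given the less likely and the more likely value of $V$, respectively. Let $\Lambda=\log(f/\bar f)$. Then
$$H_\pi(V|A)=m\,\mathsf E_f\,\chi(\ell-\Lambda),\qquad\chi(u)=\log(1+e^u)+e^u\log(1+e^{-u}).\tag{14}$$
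The derivative of $\chi$ is $e^u\log(1+e^{-u})\in(0,1)$, and $\chi(0)>1$. The inequality $\log(1+x)\le x^\lambda/\lambda$ gives
$$u\le\chi(u)\le\frac{e^{\lambda u}}{\lambda(1-\lambda)},\qquad0<\lambda<1.$$

**Step 3: Upper bounds for $Y$.** One of $f,\bar f$ is $p_0$, and the other is at most $\max\{p_1,p_{-1}\}$. By (2) and symmetry, for any real $u$,
$$\mathsf E_f\,\chi(u-\Lambda)\le\frac2{\lambda(1-\lambda)}\exp\big(\lambda u+\epsilon L-\lambda(1-\lambda)L\big).$$
Choose $\lambda=(L-u)/(2L)$. Taking $u=\ell$ gives
$$\frac{H_\pi(V|Y)}m\le43\exp\Big(\epsilon L-\frac{(L-\ell)^2}{4L}\Big),\qquad0\le\ell\le0.9L.\tag{15}$$
At $u=(1-3\sqrt\epsilon)L$, the same bound is $o(1)$. Since $\chi$ is increasing and $1$-Lipschitz, for every $\ell$ we have
$$\frac{H_\pi(V|Y)}m\le\big(\ell-(1-3\sqrt\epsilon)L\big)^++1.\tag{16}$$

**Step 4: A lower bound for $C$.** Write $\pi$ as a mixture of two-point laws $p\delta_{\mathbf x}+q\delta_{\mathbf x'}$, where $\mathbf x$ has $V=+1$ and $\mathbf x'$ has $V=-1$. Conditional entropy is concave in $\pi$, so it suffices to give a lower bound for each such law.

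Retain only the outputs with $F=1$ and $T=x_1$. This event has probability at least $\beta/4$ under both inputs. The inputs differ in exactly one coordinate, which is observed at SNR $g/2$. The function $(a,a')\mapsto(a+a')h(a/(a+a'))$ is homogeneous and increasing in both arguments. Thus (14) gives
$$\frac{H_\pi(V|C)}m\ge\frac\beta4\,\mathsf E\,\chi(\ell-\Lambda'),\qquad\Lambda'\sim\mathcal N(0.6L,\,1.2L).\tag{17}$$

**Step 5: Three ranges of $\ell$.**

*Case $\ell\le0.9L$.* The right side of (17) is at least
$$\frac\beta4\Pr\{\Lambda'\le\ell\}\ge\exp\Big(-\frac{((0.6L-\ell)^+)^2}{2.4L}-o(L)\Big)\ge\exp\Big(-\frac{0.15(L-\ell)^2}L-o(L)\Big).$$
This exceeds the bound (15), because $0.1(L-\ell)^2/L\ge10^{-3}L$ and $\epsilon<10^{-4}$.

*Case $0.9L<\ell\le(1+2\epsilon)L$.* By $\chi(u)\ge u$, the right side of (17) is at least $0.075\beta L$. The bound (16) is at most $5\sqrt\epsilon L+1\le0.05\beta L+1$.

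*Case $\ell>(1+2\epsilon)L$.* Here $m\le\tau$.

Suppose first that $p>q$ and the fiber $+1$ is unbalanced. The last term of (13) is then at least $\omega/32$. On the other hand, $H_\pi(V|Y)\le h(\tau)=o(\omega)$. So (13) holds.

In the remaining situations, we claim that the densities of $C$ satisfy
$$D(f\|\bar f)\le(1-0.3\beta)L.\tag{18}$$

- If $p<q$, convexity reduces the bound to a pair of inputs. The flag, the sign, and the Gaussian observations contribute at most $\log(1/\beta)$, $\log2$, and $0.6L$, respectively.
- If $p>q$ and the fiber $+1$ is balanced, fix an input with $V=-1$. The flag contributes at most $(1-\beta)\log(1/\theta)$. The event $F=1$ has probability at most $\beta$. On this event, the sign contributes at most $\log2$ and the Gaussian observations contribute $0.6L$. The total is at most $(1-\beta)(1+3\epsilon)L+\beta(0.6L+1)$.

Both bounds imply (18). By (14) and $\chi(u)\ge u$,
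$$H_\pi(V|C)/m\ge\ell-(1-0.3\beta)L.$$
This exceeds the bound (16), since $3\sqrt\epsilon\le0.03\beta$. Thus (13) holds in every case. ∎

## Appendix C: Proof of Lemma 5

Take $k=1$. We keep the notation $p,q$ and the term *balanced* from Appendix B, and write $G_1=G_1(g)$.

**Step 1: Conditioning on the flag.** The flag depends on the input only through $V$. Conditioning on it therefore leaves $\pi_+$ and $\pi_-$ unchanged. By the chain rule, $\Psi_{B_1}-\Psi_{A_1}$ is the average over $F$ of the corresponding differences at the posterior input laws.

At any input law, an empty observation has $\Psi=0$. The observation $X_1$ has $\Psi=\log2-H(X_1)\ge(\mathsf EX_1)^2/2$.

Let $I'$ denote mutual information given $F=1$. Within a fiber, $X_1$ determines the input. So (4) shows that the difference on $F=1$ is at least
$$I'(V;T,G_1)-I'(V;X_1)=I'(V;T|G_1)-I'(V;X_1|G_1).$$
Put $p'=(1-\theta)p$ and $q'=\beta q$. We obtain
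$$\Psi_{B_1}-\Psi_{A_1}\ge\frac\tau2(\sigma_++\sigma_-)^2+(1-\tau)\gamma\,\frac{(\theta\sigma_++(1-\beta)\sigma_-)^2}{2(\theta p+(1-\beta)q)}+(1-\tau)\Delta,\tag{19}$$
where
$$\Delta=(p'+q')\big[I'(V;T|G_1)-I'(V;X_1|G_1)\big].$$
If $pq=0$, then $\Delta=0$ and there is nothing to prove. Otherwise, put $m'=\min\{p',q'\}$. Call the fiber with the larger of the weights $p',q'$ the *heavy* fiber, breaking ties arbitrarily.

**Step 2: The negative term.** Put $\zeta=e^{-1.1L}$, so that $\zeta=o(\tau)$. We claim that
$$(p'+q')\,I'(V;X_1|G_1)\le o(1)\,m'+2\zeta,\tag{20}$$
and that the term $2\zeta$ can be omitted if the heavy fiber is balanced.

Let $r_0$ be the law of $X_1$ on the heavy fiber. If that fiber is unbalanced, replace $r_0$ by $(1-\zeta)r_0+\zeta\,\mathrm{Unif}$. Let $r(\cdot|G_1)$ be the posterior corresponding to the prior $r_0$. Then
$$I'(V;X_1|G_1)\le\mathsf E\Big[\log\frac{P(X_1|G_1,V)}{r(X_1|G_1)}\,\Big|\,F=1\Big].$$

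On the heavy fiber, the chain rule bounds the conditional expectation by the divergence between the two priors. This divergence is zero in the balanced case, and at most $-\log(1-\zeta)\le2\zeta$ otherwise.

On the other fiber, the conditional expectation is at most
$$\mathsf E\log\frac1{r(X_1|G_1)}\le\mathsf E\log\big(1+2e^{1.1L-\Lambda}\big),\qquad\Lambda\sim\mathcal N(1.2L,\,2.4L).$$
Applying $\log(1+x)\le24x^{1/24}$ bounds this by $O(e^{-L/480})$. This proves (20).

**Step 3: The positive term.** If at least one fiber is balanced, then
$$(p'+q')\,I'(V;T|G_1)\ge m'/128.\tag{21}$$

To see this, choose a sign $u$ such that $X_1=u$ has probability at least $1/4$ on both fibers. For any $y$ with $uy\ge\sqrt g/2$,
$$\Pr\{T\ne u\,|\,G_1=y,V=+1\}\le3e^{-g}\le\tfrac14,\qquad\Pr\{T\ne u\,|\,G_1=y,V=-1\}=\tfrac12.$$
By Pinsker's inequality, $I'(V;T|G_1=y)$ is at least $1/16$ times the smaller of the two posterior probabilities of $V$.

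After multiplication by $p'+q'$, the joint density of $(V,G_1)$ given $F=1$ is, for each value of $V$, at least $m'/4$ times the $\mathcal N(u\sqrt g,1)$ density. That Gaussian gives probability at least $1/2$ to $\{uy\ge\sqrt g/2\}$. Integrating proves (21).

**Step 4: Combining the bounds.** If the heavy fiber is balanced, (20) and (21) give $\Delta\ge0$. Suppose it is unbalanced. Then $\Delta\ge-o(1)m'-2\zeta$, and there are three cases.

1. *$q<\tau$.* The heavy fiber is $+1$, and the first term of (19) is at least $\tau/10$. Since $m'\le\tau$, we have $\Delta\ge-o(\tau)$.
2. *$q\ge\tau$ and the fiber $-1$ is unbalanced.* Then $|\sigma_-|>q/2$ and $\theta=o(q)$. The second term of (19) is at least $\gamma q/200$, while $\Delta\ge-o(q)$.
3. *$q\ge\tau$ and the fiber $-1$ is balanced.* The heavy fiber is $+1$, so $m'=\beta q\ge\beta\tau$ and $\zeta=o(m')$. Now (20) and (21) give $\Delta\ge0$.

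In each case the right side of (19) is nonnegative. ∎
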